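\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Wc}{\mathcal W}
\newcommand{\Sv}{\mathbf S}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\RG}{R^*_{\mathrm{GWS}}}
\newcommand{\RW}{R^*_{\mathrm{WS}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{The Rate of Lossy Gossip Averaging on Every Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each of $m$ nodes observes an independent white Gaussian source and must compute the average of the sources with mean squared error $D$. Su and El Gamal bounded the per-node rate of gossip-based weighted-sum protocols for this task. Their bounds are a factor $\log\log m$ apart on the complete graph and polynomially far apart on rings and tori. Here the rate is determined on every connected network. The formula holds up to absolute constant factors for all $D\le1/(4m)$, and up to a factor $1+o(1)$ as $mD\to0$, uniformly in the network and its size. For fixed $mD$, the rate has order $\log m$ on the complete graph, $m^2\log m$ on the ring, $m\log\log m$ on the two-dimensional torus, and $m^{2/k}$ on the torus of dimension $k\ge3$. The sharp constant in the lower bound for weighted-sum protocols with arbitrary edge selection is also found, and a time-varying local distortion is shown to reduce the order of the rate.
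\end{abstract}

\section{Introduction}

A gossip protocol computes an average by repeatedly averaging the values at the two ends of a random edge~\cite{BGPS}. Su and El Gamal~\cite{SE} studied how many bits this takes when every exchanged value is compressed. They proved a lower bound that ignores the topology and an upper bound that depends on it through one eigenvalue. They asked whether the $\log\log m$ factor separating the two on the complete graph is necessary, whether their lower bound can be tightened, and whether it helps to vary the accuracy of the compression over time.

We replace both bounds by one formula that holds on every network. It says that, to first order, compression need not add any rounds, and that the number of bits per round is set by two resistance-like parameters of the network. We also answer the question about time-varying accuracy.

Section~\ref{s:def} gives the model and the results, and Section~\ref{s:prev} discusses earlier work. Section~\ref{s:mom} expresses the distortion through a linear operator on matrices. Section~\ref{s:gws} proves the main theorem. Section~\ref{s:ws} treats arbitrary edge selection and time-varying distortion.

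\section{Definitions and Summary of Results}\label{s:def}

We use the model of~\cite{SE}. The network is a connected graph without self loops on $m\ge3$ nodes. The sources $X_1,\dots,X_m$ are independent white Gaussian processes of power one.

A \emph{weighted-sum protocol} consists of a number of rounds $T$, a distribution on sequences $\mathbf e$ of $T$ edges, and a local distortion $d\in(0,1)$. Put $\kappa=d/(1-d)$ and $S_i(0)=X_i$. If edge $\{i,j\}$ is selected in round $t+1$, each end describes its state to the other at rate $\frac12\log\frac1d$, and
\[
S_i(t+1)=\tfrac12\big(S_i(t)+S_j(t)+Z_j(t)\big),\qquad
S_j(t+1)=\tfrac12\big(S_i(t)+S_j(t)+Z_i(t)\big).
\]
The other states do not change. Given $\mathbf e$, the test channel noises $Z_i(t)$ are centered Gaussians, independent of one another and of the sources, with variances $\kappa\E(S_i(t)^2\mid\mathbf e)$. Node $i$ outputs $S_i(T)$, unless it is \emph{idle}, that is, never selected, in which case it outputs $X_i/m$.

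As in~\cite{SE}, where Lemma~1 gives the underlying coding theorem, rate and distortion are evaluated on these test channels. The per-node rate is
\begin{equation}\label{e:rate}
R=\frac Tm\log\frac1d=\frac Tm\log\Big(1+\frac1\kappa\Big).
\end{equation}
The \emph{total distortion} is the sum over the nodes of the mean squared errors in estimating $\frac1m\sum_iX_i$, averaged over $\mathbf e$. The protocol achieves $D$ if its total distortion is at most
\[
\delta=mD .
\]
The infimum of the rates that achieve $D$ is $\RW(D)$.

A \emph{gossip-based} protocol is specified by a stochastic matrix $Q$ supported on the edges. Independently in each round, a uniformly chosen node $i$ calls $j$ with probability $Q_{ij}$. Let $R_Q(D)$ be the infimum of the rates that achieve $D$ with this $Q$, and let $\RG(D)=\inf_QR_Q(D)$.

Edge $e=\{i,j\}$ is selected with probability $q_e=q_{ij}=(Q_{ij}+Q_{ji})/m$, and node $i$ with probability $p_i=\sum_jq_{ij}\in[1/m,1]$. Let $B_e$ be the orthogonal projection onto the difference of the $i$th and $j$th unit vectors. Put
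\[
A_e=I-B_e,\qquad L=\sum_eq_eB_e,\qquad A=I-L,\qquad J=\tfrac1m\one\one^\top .
\]
Thus $x^\top Lx=\frac12\sum_eq_e(x_i-x_j)^2$ and $\tr L=1$. The eigenvalues of $L$ are $0=\mu_1\le\dots\le\mu_m$, with orthonormal eigenvectors $\psi_k$, and $\lambda_k=1-\mu_k$. We assume that $Q$ is \emph{connected}, meaning $\mu_2>0$. By Lemma~\ref{l:idle}, no other $Q$ achieves $\delta\le1/4$.

We write $\ip{M}{M'}=\tr(M^\top M')$, $\|M\|$ for the Frobenius norm, $\|M\|_1$ for the trace norm, and $\preceq$ for the semidefinite order. The symbol $\log$ denotes the logarithm to base 2. The letters $c,C$ denote positive absolute constants, and $C_\eta$ depends only on $\eta$. Their values may change from line to line.

Let $A(T,1)=A_{e_T}\cdots A_{e_1}$. Then $f(T)=\E\|A(T,1)-J\|^2$ is the total error of ordinary gossip with real-valued messages. Our formula involves three quantities:
\[
T_Q(D)=\min\{T:f(T)\le mD\},\qquad
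N_Q=\frac1{m^2}\sum_{k\ge2}\frac1{\mu_k},\qquad
\Gamma_Q=\max_{\substack{M=M^\top\ne0\\ M\one=0}}\frac{\sum_iM_{ii}^2}{m\tr(LM^2)} .
\]
The first is the running time of ordinary gossip, which the eigenvalues determine within a factor of 2 (Lemma~\ref{l:f}). The second is half the average effective resistance of the network with Laplacian $mL$. The third is the top eigenvalue of an explicit $m\times m$ matrix (Lemma~\ref{l:form}). We abbreviate them as $T^*$, $N$ and $\Gamma$.

\subsection{Summary of Results}

\noindent\emph{Section~\ref{s:gws}}:
\begin{enumerate}
\item Uniformly over all networks and all connected $Q$, as $mD\to0$,
\[
R_Q(D)=(1+o(1))\,\frac{T_Q(D)}m\log\Big(\Gamma_Q+\frac{N_Q}{mD}\Big).
\]
The formula holds up to absolute constant factors for every $D\le1/(4m)$ (Theorem~\ref{t:main}).
\item On the complete graph, $\RG(D)\sim\ln\frac1D\,\log\frac1{mD}$ as $m\to\infty$ and $mD\to0$. Exact asymptotics are also obtained for rings and tori (Corollary~\ref{c:ex}).
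\end{enumerate}
\noindent\emph{Section~\ref{s:ws}}:
\begin{enumerate}
\item In the same limit, $\RW(D)\ge(\frac12-o(1))\log m\,\log\frac1{mD}$, and the constant $\frac12$ is attained (Theorem~\ref{t:ws}).
\item If $d$ may vary with time, gossip on the complete graph achieves rate $O(\log m+\log^2\frac1{mD})$ (Proposition~\ref{p:tv}).
\end{enumerate}

\section{Relationship to Previous Work}\label{s:prev}

The closest result is~\cite[Theorem~3]{SE}. For $D<1/(4m)$ and large $m$ it gives
\[
\frac{m-1}{2m}\ln\frac{m-1}{mD}\,\log\frac1{4mD}\ \le\ \RG(D)\ \le\
\frac1{m\mu_2}\ln\frac2D\,\log\frac{\ln(2/D)}{m^2\mu_2D},
\]
where $Q$ is chosen to maximize $\mu_2$. We know of no later improvement of either bound. The table compares orders in $m$ for fixed $mD<1/4$.
\begin{center}
\begin{tabular}{l|ccc}
Network & Lower bound of~\cite{SE} & Upper bound of~\cite{SE} & True order\\ \hline
Complete graph, star & $\log m$ & $\log m\log\log m$ & $\log m$\\
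Ring & $\log m$ & $m^2\log^2m$ & $m^2\log m$\\
Torus of dimension 2 & $\log m$ & $m\log^2m$ & $m\log\log m$\\
Torus of dimension $k\ge3$ & $\log m$ & $m^{2/k}\log^2m$ & $m^{2/k}$
\end{tabular}
\end{center}

Other work on quantized averaging concerns different classes of protocols. Yang, Grover and Kar~\cite{YGK} obtain bounds for trees that are tight at high resolution. Pilgrim et al.~\cite{PZBB} compute time-varying rate allocations by geometric programming. Gossip with uniform quantizers is analyzed in~\cite{CFFZ}, and an update rule that transmits compressed differences in~\cite{KSJ}.

For consensus with additive noise of fixed power, the role of $N$ is well known~\cite{XBK,JO}, as is its growth on tori~\cite{BJMP}. In our model the noise is proportional to the state and so feeds back on itself. This is why $\Gamma$ appears.

Gossip without quantization is also called the averaging process. The description of its second moments by two coupled random walks is from Aldous and Lanoue~\cite{AL}. Bounds that go beyond the spectral gap are proved in~\cite{BBG,QS} under dimension hypotheses, and in~\cite{CQS} for random regular graphs. Quantization puts an exponential weight on the joint jumps of the two walks, much as in the second moment method for directed polymers~\cite{Bo}. The Appendix uses Moser's device of testing a supersolution against a negative power of itself~\cite{Mo}. Counting rounds by entropy, as we do in Theorem~\ref{t:ws}, is an idea found in~\cite{CDSZ,MSW}.

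\section{Distortion of Gossip-Based Protocols}\label{s:mom}

On the space of real symmetric $m\times m$ matrices define
\[
\Phi M=\sum_eq_eA_eMA_e,\qquad
\Psi M=\tfrac14\diag\Big(\sum_jq_{ij}M_{jj}\Big)_{i},\qquad
\Lc=\Phi+\kappa\Psi .
\]
These maps are self-adjoint. They are also \emph{positive}, meaning that they preserve positive semidefiniteness. The map $\Phi$ is an average of orthogonal projections, $\Phi I=A$, and $\Phi J=J$. Since $|\ip M{\Psi M}|\le\|M\|^2/4$, all eigenvalues of $\Lc$ are at least $-\kappa/4$.

Put $K_u=\Lc^uI$ and $G_u=\Phi^uI$. To show the dependence on the noise we write $K_u(\beta)$, where $\beta=\ln(1+\kappa)$.

\begin{lemma}\label{l:cov}
Let $\Sv(T)$ be the vector of states and $\Delta(T,\kappa)=\E\|\Sv(T)-J\Sv(0)\|^2$. Then $\Delta(T,\kappa)=\tr K_T-1$. This exceeds the total distortion by $(1-1/m)^2$ times the expected number of idle nodes. Moreover,
\begin{equation}\label{e:drift}
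\ip{K_u}J-1=\frac\kappa{4m}\sum_{v<u}\sum_ip_i(K_v)_{ii},
\end{equation}
and for $0<\epsilon<1$ we have, entry by entry,
\begin{equation}\label{e:holder}
0\le G_u\le K_u(\epsilon\beta)\le G_u^{\,1-\epsilon}K_u(\beta)^\epsilon .
\end{equation}
\end{lemma}

\begin{IEEEproof}
The update rule shows that $K_u$ is the covariance of $\Sv(u)$. Since $JA(T,1)=J$, both $\E(\Sv(T)^\top J\Sv(0))$ and $\E\|J\Sv(0)\|^2$ equal 1, which gives the formula for $\Delta$. An idle node has error $(m-1)/m^2$ instead of $(m-1)/m$. Identity~\eqref{e:drift} follows by summing $\ip{K_{v+1}-K_v}J=\kappa\ip{\Psi K_v}J$.

On entries, $\Phi$ acts by the symmetric stochastic kernel
\begin{equation}\label{e:kernel}
\Phi\big((i,k),(j,l)\big)=\sum_eq_e(A_e)_{ij}(A_e)_{kl}.
\end{equation}
For $i\ne j$ the transition $(i,i)\to(j,j)$ has weight $q_{ij}/4$. The map $\Lc$ multiplies exactly these weights by $e^\beta$. Each entry of $K_u$ is therefore a polynomial in $e^\beta$ with nonnegative coefficients, and~\eqref{e:holder} follows from H\"older's inequality.
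\end{IEEEproof}

Next we collect properties of the quadratic form $\Fc(M)=\ip M{M-\Phi M}$. Here $L^+$ is the pseudoinverse of $L$.

\begin{lemma}\label{l:form}
The number $\Gamma$ is the top eigenvalue of the matrix with entries $\frac2m\int_0^\infty\big((e^{-sL}-J)_{ij}\big)^2ds$, and
\begin{equation}\label{e:NG}
\tfrac49\le N\le\Gamma\le\tfrac1m\max_iL^+_{ii}\le\frac1{m\mu_2},
\qquad \diag(p)\preceq\tfrac3mI+4L .
\end{equation}
For every symmetric $M$ with diagonal $x$,
\begin{gather}
\tr(LM^2)\le\Fc(M)\le2\tr(LM^2),\qquad x^\top Lx\le\Fc(M),\label{e:F}\\
4\ip M{\Psi M}=\sum_ip_ix_i^2-2x^\top Lx,\label{e:psi}\\
\sum_ip_ix_i^2\le54\,\Gamma\tr(LM^2)+9\|M\|^2/m^2 .\label{e:hardy}
\end{gather}
\end{lemma}

\begin{IEEEproof}
If $M=\sum_{k,l\ge2}a_{kl}\psi_k\psi_l^\top$ is symmetric, then $\tr(LM^2)=\sum a_{kl}^2(\mu_k+\mu_l)/2$. Its diagonal is $\sum a_{kl}\,\psi_k\circ\psi_l$, where $\circ$ is the entrywise product. Hence $\Gamma$ is the top eigenvalue of
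\[
\frac1m\sum_{k,l\ge2}\frac2{\mu_k+\mu_l}(\psi_k\circ\psi_l)(\psi_k\circ\psi_l)^\top,
\]
which is the stated matrix. Its entries are nonnegative and its row sums are $L^+_{ii}/m$. So $\Gamma$ lies between the mean row sum $N$ and the largest row sum. Since $\tr L=1$, we have $N\ge(m-1)^2/m^2\ge4/9$.

For any vector $x$ we have $\sum_ip_ix_i^2=\frac1m\sum_{i,j}Q_{ij}(x_i^2+x_j^2)$. The bound on $\diag(p)$ follows from $x_j^2\le2x_i^2+2(x_i-x_j)^2$.

Next, $\Fc(M)=\sum_eq_e\|M-A_eMA_e\|^2$ and $\|M-A_eMA_e\|^2=\|B_eM\|^2+\|A_eMB_e\|^2$. This gives the first part of~\eqref{e:F}. The $i$th and $j$th diagonal entries of $A_eMA_e$ are equal, so $\|M-A_eMA_e\|^2\ge\frac12(x_i-x_j)^2$. This gives the second part. Identity~\eqref{e:psi} is immediate from the definition of $\Psi$.

Finally, write $M=M_0+u\one^\top+\one u^\top+aJ$ with $M_0\one=0$, $u\perp\one$ and $|a|\le\|M\|$. Then $\tr(LM^2)=\tr(LM_0^2)+m\,u^\top Lu$ and $\|u\|^2\le m^2N\,u^\top Lu$. Therefore
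\[
\frac{\|x\|^2}m\le3\Big(\Gamma\tr(LM_0^2)+\frac{4\|u\|^2}m+\frac{a^2}{m^2}\Big)
\le12\,\Gamma\tr(LM^2)+\frac{3\|M\|^2}{m^2}.
\]
Combining this with~\eqref{e:NG}, \eqref{e:F} and $8\le18\Gamma$ proves~\eqref{e:hardy}.
\end{IEEEproof}

The last lemma of this section concerns gossip without quantization. It is proved in the Appendix.

\begin{lemma}\label{l:f}
Let $h(T)=\sum_{k\ge2}\lambda_k^T$. For $T\ge1$ and $T'\ge0$,
\begin{equation}\label{e:f}
h(2T)\le f(T)\le h(T),\qquad f(T+T')\le\lambda_2^{T'}f(T)\le f(T)^{1+T'/(2T)} .
\end{equation}
For $\delta\le1/4$,
\begin{equation}\label{e:T}
(m-2)\ln\frac{m-1}\delta\le T^*\le\Big\lceil m^2N\ln\frac1\delta\Big\rceil .
\end{equation}
\end{lemma}

\section{Bounds on $\RG(D)$}\label{s:gws}

\subsection{Lower Bound}

We first show that the special output rule for idle nodes gains at most a constant factor.

\begin{lemma}\label{l:idle}
Suppose that a gossip-based protocol, with any $Q$, has total distortion at most $\delta\le1/4$. Then $\Delta(T,\kappa)\le91\delta$ and $\lambda_2^T\le0.997$.
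\end{lemma}

\begin{IEEEproof}
We have $T\ge1$, since $T=0$ gives total distortion $(m-1)/m$. Fix an edge sequence with $k$ idle nodes. Every other row of $A(T,1)$ is a probability vector on $m-k$ coordinates, and so gives error at least $\frac1{m-k}-\frac1m$. The total distortion for this sequence is at least
\begin{equation}\label{e:idle}
\frac{k(m-1)}{m^2}+\frac km\ge\frac{5k}{3m}.
\end{equation}
By convexity, $\E k=\sum_i(1-p_i)^T\ge m(1-2/m)^T$. Hence $(1-2/m)^T\le3/20$. This forces $T\ge2$ and $T\ge0.9(m-2)$, and so $T+1\ge0.7m$ and $T\ge0.4m$.

Node $i$ is selected exactly once with probability $Tp_i(1-p_i)^{T-1}\ge0.4(1-p_i)^T$. In that case its own source has coefficient $1/2$ in its output, and its error is at least $(1/2-1/m)^2\ge1/36$. Thus $\E k\le90\delta$, and Lemma~\ref{l:cov} gives $\Delta\le91\delta$.

The coefficient matrix of the outputs has mean $A^T-(1-1/m)\diag((1-p_i)^T)$. By Jensen's inequality this is within $\sqrt\delta$ of $J$ in Frobenius norm. Taking operator norms,
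\[
\lambda_2^T\le\sqrt\delta+(1-1/m)^{T+1}\le\tfrac12+e^{-0.7}<0.997 .
\]
\end{IEEEproof}

\begin{lemma}\label{l:kappa}
Under the same hypothesis, $1/\kappa\ge c(\Gamma+N/\delta)$.
\end{lemma}

\begin{IEEEproof}
We have $\tr K_T\ge\ip{K_T}J$, $p_i\ge1/m$ and $\tr K_v\ge h(2v)$. So~\eqref{e:drift} gives
\[
91\delta\ge\frac\kappa{4m^2}\sum_{v<T}h(2v)
=\frac\kappa{4m^2}\sum_{k\ge2}\frac{1-\lambda_k^{2T}}{1-\lambda_k^2}
\ge\frac{\kappa N}8(1-\lambda_2^{2T}).
\]
Hence $\kappa\le C\delta/N\le C$.

Let $M$ attain $\Gamma$, with $\|M\|=1$. Replacing $M$ by $(M^2)^{1/2}$ does not decrease any $|M_{ii}|$, so we may assume $0\preceq M\preceq I$. By~\eqref{e:F} and~\eqref{e:psi}, $\ip M{\Psi M}\ge(\Gamma-4)\Fc(M)/8$.

Let $\kappa'=\min\{\kappa,4\}$ and $\Lc'=\Phi+\kappa'\Psi$. Every eigenvalue $\theta$ of $\Lc'$ is at least $-1$, so $\theta^T\ge1+T(\theta-1)$. By positivity,
\[
91\delta\ge\ip M{(\Lc')^TM}-1\ge T\Fc(M)\big(\kappa'(\Gamma-4)/8-1\big).
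\]
Since $T\Fc(M)\ge T\mu_2\ge1-\lambda_2^T\ge0.003$, we get $\kappa'(\Gamma-4)\le C$. Together with $\kappa\le C$, this gives $\kappa\Gamma\le C$.
\end{IEEEproof}

\subsection{Upper Bound}

An estimate that uses only the spectral gap of $\Lc$ pays a factor $\|I\|^2=m$, which can multiply the number of rounds by $\log m$. We show instead that $I$ has small overlap with the slowly decaying eigenvectors of $\Lc$. Two uses of~\eqref{e:holder} then transfer the running time of ordinary gossip to the quantized protocol.

Throughout this subsection, fix $\eta\in(0,1]$ and an integer $t\ge m$ with $f(2t)\le1$. Put
\[
r=\lceil\eta t\rceil,\qquad T=2t+4r\le6t,\qquad \bar\Gamma=\Gamma+t/m^2,\qquad \bar N=N+t/m^2 .
\]
For $s\ge1/t$, inequality~\eqref{e:hardy} gives
\begin{equation}\label{e:hardy2}
\sum_ip_iM_{ii}^2\le54\,\bar\Gamma\big(\tr(LM^2)+s\|M\|^2\big).
\end{equation}
If $\kappa\bar\Gamma\le1/27$, it follows from~\eqref{e:F} and~\eqref{e:psi} that
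\begin{equation}\label{e:coer}
\ip M{(1+s-\Lc)M}\ge\tfrac12\big(\Fc(M)+s\|M\|^2\big).
\end{equation}
The spectrum of $\Lc$ then lies in $[-\frac14,1+\frac1{2t}]$, and
\[
\Rc=s(1+s-\Lc)^{-1}=s\sum_{u\ge0}(1+s)^{-u-1}\Lc^u
\]
is a positive map. Let $\Rc_0$ be this map for $\kappa=0$. Since $\Phi I=I-L$,
\begin{equation}\label{e:R0}
\Rc_0(I+L/s)=I .
\end{equation}
The following estimate is proved in the Appendix.

\begin{lemma}\label{l:res}
There is an absolute constant $c_0\in(0,1/27]$ with the following property. If $\kappa\le\kappa_0:=c_0/\bar\Gamma$ and $1/t\le s\le2/m$, then $\Rc P\preceq\Rc_0P+I/8$ whenever $0\preceq P\preceq I$.
\end{lemma}

Let $\Vc_\mu$ be the span of the eigenvectors of $\Lc$ with eigenvalue at least $1-\mu$.

\begin{lemma}\label{l:slow}
If $\kappa\le\kappa_0$ and $\mu\ge1/t$, then $\|M\|_1\le8e^{12\mu t}\|M\|$ for all $M\in\Vc_\mu$.
\end{lemma}

\begin{IEEEproof}
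Let $\sigma$ be the maximum of $\|M\|_1/\|M\|$ on $\Vc_\mu$, and let $n=|\{k:\mu_k\le3\mu\}|$. We claim that $\sigma^2\le32n$. If $\mu>2/m$, then $\tr L=1$ gives $n\ge m/2$, and $\sigma^2\le m$ suffices.

Otherwise take $s=\mu$, and let $P$ project onto the $\psi_k$ with $\mu_k>3\mu$. Then $P\preceq(I+L/s)/4$, so~\eqref{e:R0} and Lemma~\ref{l:res} give $\Rc P\preceq\frac38I$. Let $M\in\Vc_\mu$ with $\|M\|=1$. We can write $M=\Rc M'$ with $M'\in\Vc_\mu$ and $\|M'\|\le2$. If $M'_\pm$ are the positive and negative parts of $M'$, then
\[
\|PMP\|_1\le\ip P{\Rc M'_++\Rc M'_-}=\ip{\Rc P}{M'_++M'_-}\le\tfrac38\|M'\|_1\le\tfrac34\sigma .
\]
The matrix $M-PMP$ has rank at most $2n$ and Frobenius norm at most 1. Hence $\sigma\le\sqrt{2n}+\frac34\sigma$, which proves the claim.

It remains to show that $n\le2e^{24\mu t}$. If $\mu\le1/6$, this follows from $1-3\mu\ge e^{-6\mu}$ and
\[
n(1-3\mu)^{4t}\le1+h(4t)\le1+f(2t)\le2 .
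\]
If $\mu>1/6$, then $n\le m\le t\le e^{24\mu t}$.
\end{IEEEproof}

Put $\beta_0=\ln(1+\kappa_0)$ and $\beta_1=\eta\beta_0/24$. The first use of~\eqref{e:holder} bounds the distortion at noise level $\beta_1$ by a constant.

\begin{lemma}\label{l:const}
We have $\|K_{T/2}(\beta_1)\|^2\le C_\eta$.
\end{lemma}

\begin{IEEEproof}
Let $\bar K(\beta)=\frac1r\sum_{u=t}^{t+r-1}K_u(\beta)$. Since $\|G_u\|^2=1+f(2u)$, we have $\|\bar K(0)\|\le\sqrt2$. With $s=1/t$ and any $\kappa\le\kappa_0$, Lemma~\ref{l:res} and~\eqref{e:R0} give
\begin{equation}\label{e:sum}
\sum_{u<3t}K_u\preceq e^3t\,\Rc I\preceq23\,tI .
\end{equation}
Thus $\bar K(\beta_0)\preceq(23/\eta)I$.

Let $M=\sum_ka_ku_ku_k^\top$ be a spectral decomposition. Then $|M_{ij}|\le\sum_k|a_k||u_{ki}||u_{kj}|$, and so
\[
\sum_{i,j}\bar K(\beta_0)_{ij}|M_{ij}|\le(23/\eta)\|M\|_1 .
\]
With $\epsilon=\eta/24$, inequality~\eqref{e:holder} and H\"older's inequality now give
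\begin{equation}\label{e:interp}
\ip{\bar K(\beta_1)}M\le\big(\sqrt2\,\|M\|\big)^{1-\epsilon}\big(23\|M\|_1/\eta\big)^\epsilon .
\end{equation}

Work with $\Lc$ at noise level $\beta_1$. For $1/t\le\mu<1$, let $M$ be the projection of $I$ onto $\Vc_\mu$, and put $w(\mu)=\|M\|^2$. The left side of~\eqref{e:interp} is at least $(1-\mu)^{t+r}w(\mu)$. By Lemma~\ref{l:slow}, the right side is at most
\[
C_\eta e^{\eta\mu t/2}\sqrt{w(\mu)}\le C_\eta(1-\mu)^{-r/2}\sqrt{w(\mu)} .
\]
Therefore $w(\mu)\le C_\eta(1-\mu)^{-2t-3r}$.

Expand $\|K_{T/2}\|^2=\ip I{\Lc^TI}$ in eigenvectors. Eigenvalues $\theta\ge1-1/t$ contribute at most $e^3w(1/t)\le C_\eta$. Eigenvalues $\theta\le0$ contribute at most $m4^{-T}\le1$. For the others, write $\theta^T=\int_{1-\theta}^1T(1-\mu)^{T-1}d\mu$. They contribute at most
\[
\int_{1/t}^1T(1-\mu)^{T-1}w(\mu)\,d\mu\le C_\eta T\int_0^1(1-\mu)^{r-1}d\mu\le6C_\eta/\eta .
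\]
\end{IEEEproof}

The second use of~\eqref{e:holder} makes the distortion small.

\begin{lemma}\label{l:dist}
If $0<\beta<\beta_1$, then $\Delta(T,\kappa)\le10f(T)+C\kappa\bar N+C_\eta4^{-\beta_1/\beta}$.
\end{lemma}

\begin{IEEEproof}
Put $G=G_{T/2}$, $K=K_{T/2}(\beta)$, $K'=K_{T/2}(\beta_1)$ and
\[
\omega=\ip KJ-1=\frac1m\sum_{i,j}(K_{ij}-G_{ij}).
\]
We first bound $\omega$. Let $s=1/t$ and $Y=(1+s-\Lc)^{-1}I$, with diagonal $y$. By~\eqref{e:coer}, $\Fc(Y)+s\|Y\|^2\le2\tr Y$. By Cauchy--Schwarz and~\eqref{e:F},
\[
(\tr Y)^2\le\tr\big((L+sI)^{-1}\big)\tr\big((L+sI)Y^2\big)\le m^2\bar N\cdot2\tr Y .
\]
Hence $\tr Y\le2m^2\bar N$ and $y^\top Ly\le4m^2\bar N$. It follows that
\[
\sum_ip_iy_i=\frac2m\tr Y+\frac1m\sum_{i,j}Q_{ij}(y_j-y_i)\le4m\bar N+\sqrt{2y^\top Ly}\le9m\bar N .
\]
Since $Y=t\Rc I$, equations~\eqref{e:drift} and~\eqref{e:sum} give $\omega\le C\kappa\bar N$.

Next we bound each entry of $K-G$, in three cases.
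\begin{itemize}
\item If $K_{ij}\le2G_{ij}$ and $G_{ij}\le2/m$, then $(K_{ij}-G_{ij})^2\le\frac2m(K_{ij}-G_{ij})$.
\item If $K_{ij}\le2G_{ij}$ and $G_{ij}>2/m$, then $(K_{ij}-G_{ij})^2\le G_{ij}^2\le4(G_{ij}-1/m)^2$.
\item If $K_{ij}>2G_{ij}$, then~\eqref{e:holder} with $\epsilon=\beta/\beta_1$ gives $K_{ij}\le2^{1-\beta_1/\beta}K'_{ij}$.
\end{itemize}
We have $\|G-J\|^2=f(T)$. Summing the three cases and using Lemma~\ref{l:const},
\[
\|K-G\|^2\le2\omega+4f(T)+C_\eta4^{-\beta_1/\beta}.
\]
The lemma follows because
\[
\Delta=\|K\|^2-1=\|K-J\|^2+2\omega\le2f(T)+2\|K-G\|^2+2\omega .
\]
\end{IEEEproof}

\subsection{The Rate Distortion Function}

The two bounds now meet.

\begin{theorem}\label{t:main}
For a network with $m\ge3$ nodes and a connected $Q$, put
\[
\rho_Q(D)=\frac{T_Q(D)}m\log\Big(\Gamma_Q+\frac{N_Q}{mD}\Big).
\]
\begin{enumerate}
\item[(i)] There are absolute constants $c,C>0$ such that $c\rho_Q(D)\le R_Q(D)\le C\rho_Q(D)$ for all $0<D\le1/(4m)$.
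\item[(ii)] For every $\epsilon>0$ there is $\delta_0>0$, depending only on $\epsilon$, such that $|R_Q(D)/\rho_Q(D)-1|\le\epsilon$ whenever $0<mD\le\delta_0$.
\end{enumerate}
The same statements hold for $\RG(D)$ and $\inf_Q\rho_Q(D)$.
\end{theorem}

\begin{IEEEproof}
Let $x=\Gamma+N/\delta$, so that $x\ge\frac49(1+1/\delta)>2$. By~\eqref{e:T}, $T^*\ge\frac m3\ln\frac1\delta$. All $o(1)$ terms refer to $\delta\to0$ and are uniform in $m$ and $Q$.

\emph{Converse.} Suppose that a protocol with $T$ rounds achieves $D$. By Lemma~\ref{l:idle}, $f(T)\le91\delta$ and $\lambda_2^T\le0.997$. So~\eqref{e:f} gives $f((1+j)T)\le91\delta\cdot0.997^j$, and $T^*\le CT$.

If $91\delta<1$, let $a=2\ln91/\ln(1/(91\delta))$. Then~\eqref{e:f} also gives $f(T+\lceil aT\rceil)\le(91\delta)^{1+a/2}=\delta$. Hence $T\ge(1-o(1))T^*$.

By Lemma~\ref{l:kappa}, $\log(1+1/\kappa)\ge\log(1+cx)$. This is at least a constant times $\log x$, and it is $(1-o(1))\log x$. Both lower bounds follow from~\eqref{e:rate}.

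\emph{Achievability.} Fix $\eta\in(0,1]$ and take
\[
t=m+\Big\lceil\Big(\frac12+\frac{\ln30}{\ln(1/\delta)}\Big)T^*\Big\rceil,\qquad T=2t+4\lceil\eta t\rceil .
\]
By~\eqref{e:f}, $f(T)\le f(2t)\le\delta/30$. Also $T\le CT^*$ and $T\le(1+2\eta+o(1))T^*$. By~\eqref{e:T}, $\bar N\le CN\ln\frac1\delta$ and $\bar\Gamma\le C\Gamma\ln\frac1\delta$. Thus $1/\beta_1\le C_\eta\Gamma\ln\frac1\delta$.

Choose $1/\kappa=C'_\eta\,x\ln^2(1/\delta)$ with $C'_\eta$ sufficiently large. Then $\beta\le\kappa<\beta_1$, and each of the three terms in Lemma~\ref{l:dist} is at most $\delta/3$. So the protocol achieves $D$. Finally, $\log(1+1/\kappa)$ is at most $C_\eta\log x$, and it equals $(1+o(1))\log x$ for fixed $\eta$. Taking $\eta=1$ proves (i), and taking $\eta$ small proves (ii).

The last statement follows by taking infima over $Q$.
\end{IEEEproof}

\noindent\emph{Remarks}:
\begin{enumerate}
\item Let $\tau$ be the least integer with $\sum_{k\ge2}\lambda_k^\tau\le mD$. By~\eqref{e:f}, $\tau/2\le T_Q(D)\le\tau$. If $Q$ is invariant under a group that is transitive on the nodes, then $\Gamma=N$ by~\eqref{e:NG}. The order of the rate is then a function of the spectrum.
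\item In general $\Gamma$ cannot be dropped. Attach a path of $\lfloor\sqrt m\rfloor$ nodes to a clique, and let each node call a uniformly chosen neighbor. The average resistance is bounded, so $N=O(1)$. Taking $M=\psi\psi^\top$, where $\psi$ is one period of a sine wave on the path, gives $\Gamma=\Omega(\sqrt m)$.
\end{enumerate}

In the following corollary, $\Theta$ is uniform over $D\le1/(4m)$, and $\sim$ refers to the limit $m\to\infty$, $mD\to0$.

\begin{corollary}\label{c:ex}
\begin{enumerate}
\item[(i)] For networks that admit a $Q$ with $m\mu_2$ bounded away from zero, such as complete graphs, stars and regular expanders, $\RG(D)=\Theta(\log\frac1D\log\frac1{mD})$. For the complete graph,
\[
\RG(D)\sim\ln\frac1D\,\log\frac1{mD}.
\]
\item[(ii)] Fix $k$. Let $\nu_1=m$, $\nu_2=\log m$, and $\nu_k=1$ for $k\ge3$. For the $k$-dimensional torus with $m=\ell^k$ nodes,
\[
\RG(D)\sim\frac{k\,m^{2/k}}{4\pi^2}\,\ln\frac1{mD}\,\log\frac{\nu_k}{mD},
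\]
and the same expression gives the order of $\RG(D)$ for all $D\le1/(4m)$.
\end{enumerate}
\end{corollary}

\begin{IEEEproof}
(i) The lower bounds in~\eqref{e:NG} and~\eqref{e:T} hold for every $Q$. For the upper bound use $N\le\Gamma\le1/(m\mu_2)$ and $T^*\le\lceil\mu_2^{-1}\ln(1/D)\rceil$. On the complete graph, the uniform $Q$ has $\mu_2=1/(m-1)$.

(ii) As functions of $Q$, $\mu_2$ is concave and $N$ is convex. Averaging over the symmetries of the torus shows that the uniform $Q$ maximizes $\mu_2$ and minimizes $N$. For this $Q$ the eigenvalues of $L$ are
\[
\frac1{mk}\sum_{j=1}^k\Big(1-\cos\frac{2\pi\xi_j}\ell\Big)=\Theta\Big(\frac{|\xi|^2}{m\ell^2}\Big),
\qquad\xi\in\mathbb Z^k\cap(-\ell/2,\ell/2]^k .
\]
Hence $\mu_2\sim2\pi^2/(mk\ell^2)$, $\Gamma=N=\Theta(\nu_k)$, and $h(T_0)\le1$ for some $T_0=O(1/\mu_2)$. By~\eqref{e:f}, every $Q$ has $\lambda_2^{2T^*}\le\delta$, and the uniform $Q$ has $T^*\le T_0+\lceil\mu_2^{-1}\ln\frac1\delta\rceil$. This proves the order and the asymptotic lower bound.

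For the matching constant, fix $\epsilon\in(0,1)$ and put
\[
\gamma=(2-\epsilon)\mu_2,\qquad M=\sum_{j\ge2}\frac{\mu_j}{2\mu_j-\gamma}\psi_j\psi_j^\top .
\]
Then $\frac12(I-J)\preceq M\preceq I/\epsilon$ and $2LM=\gamma M+L$. By symmetry, every edge has $\ip{B_e}M=\tr(LM)=(1+\gamma\tr M)/2$. This is at most 1 for large $m$, since $m\mu_2\to0$. So
\[
\Phi M=M-2LM+\tr(LM)L\preceq(1-\gamma)M,
\]
and $f(T)\le2(1-\gamma)^T\tr M$ for all $T$. Now $f(T)=\ip{I-J}{\Phi^T(I-J)}$ is a nonnegative combination of $T$th powers of eigenvalues of $\Phi$, so only eigenvalues at most $1-\gamma$ occur in it. Thus $T^*\le T_0+\lceil\gamma^{-1}\ln\frac1\delta\rceil$. Let $\epsilon\to0$.
\end{IEEEproof}

\section{Other Weighted-Sum Protocols}\label{s:ws}

\subsection{Lower Bound on $\RW(D)$}

For arbitrary edge selection, \cite[Theorem~2]{SE} gives $\RW(D)\ge\frac12\log\frac1{\sqrt D+1/m}\log\frac1{4mD}$. When $mD=m^{-o(1)}$, this is asymptotically half of the following sharp bound.

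\begin{theorem}\label{t:ws}
As $m\to\infty$ and $mD\to0$, every network satisfies
\[
\RW(D)\ge\big(\tfrac12-o(1)\big)\log m\,\log\frac1{mD}.
\]
For hypercubes, $\RW(D)\sim\frac12\log m\,\log\frac1{mD}$.
\end{theorem}

\begin{IEEEproof}
Fix an edge sequence with total distortion at most $\delta$. By~\eqref{e:idle}, it selects $m'\ge(1-\delta)m$ nodes. Their rows $\gamma_i$ in $A(T,1)$ are probability vectors with $\sum_i\|\gamma_i\|^2\le1+\delta$. Averaging two rows raises the sum of their entropies by at most 2 bits, and $H(\gamma_i)\ge-\log\|\gamma_i\|^2$. By Jensen's inequality,
\[
2T\ge m'\log\frac{m'}{1+\delta}.
\]
The first message of each selected node adds independent noise of variance $\kappa/4$ to $\sum_iS_i(T)$. Hence $\delta\ge m'\kappa/(4m)$. The lower bound follows from~\eqref{e:rate}.

On the hypercube with $m=2^k$ nodes, let a \emph{sweep} use the $m/2$ edges in one direction, and cycle through the directions. After $j$ sweeps all states have the same variance
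\[
v_j=g_j+\frac\kappa4\sum_{l<j}v_lg_{j-1-l},\qquad g_j=2^{-\min\{j,k\}},
\]
and the total distortion is $mv_j-1$. Put $\theta=\frac12+\frac\kappa4$. Then $v_k=\theta^k$, so $k$ sweeps with $\kappa=\delta/k$ achieve $D$. This gives the claimed rate when $\log\frac1\delta\ge\sqrt k$.

Otherwise take $\kappa=\delta/8$. Since $g_j\le2^{-j}+1/m$, we have $v_j\le a_j+b_j/m$, where
\[
a_0=b_0=1,\qquad a_{j+1}=\tfrac12a_j+\tfrac\kappa4v_j,\qquad b_{j+1}=b_j+\tfrac\kappa4v_j .
\]
Induction gives $a_j\le\theta^j+2\kappa/m$ and $b_j\le1+\frac\kappa4\sum_{l<j}(\theta^l+2/m)\le1+2\kappa$ for $j\le m$. Hence $mv_j-1\le m\theta^j+\delta/2$, and
\[
j=\lceil\log(2m/\delta)/\log(1/\theta)\rceil=(1+o(1))k
\]
sweeps suffice.
\end{IEEEproof}

\subsection{Time-Varying Local Distortion}

\begin{proposition}\label{p:tv}
Let $d$ depend on the round number. Then uniform gossip on the complete graph achieves every $D\le1/(4m)$ at rate $O(\log m+\log^2\frac1{mD})$.
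\end{proposition}

\begin{IEEEproof}
If $m$ is bounded or $\delta\le m^{-1/2}$, Corollary~\ref{c:ex} suffices. Otherwise take
\[
T=\lceil4m\ln m\rceil,\qquad\kappa_t=\min\big\{1,\ \epsilon\delta\,e^{\min\{t,T-t\}/(4m)}\big\},
\]
where $\epsilon$ is a small absolute constant. By symmetry $K_t=a_t(I-J)+b_tJ$, with $a_0=b_0=1$ and
\[
a_{t+1}\le\Big(1-\frac1{2m}\Big)a_t+\frac{\kappa_tb_t}{2m^2},\qquad
b_{t+1}\le b_t+\frac{\kappa_t}{2m}\Big(a_t+\frac{b_t}m\Big).
\]
If $b_u\le2$ for all $u<t$, then $a_u\le e^{-u/(2m)}+2/m$ for $u\le t$, and so
\[
b_t-1\le C\epsilon\delta+2T/m^2\le\delta/2 .
\]
By induction this holds for all $t\le T$. Also
\[
ma_T\le me^{-T/(2m)}+\frac1m\sum_{t<T}\kappa_te^{-(T-1-t)/(2m)}\le\frac1m+C\epsilon\delta\le\frac\delta2 .
\]
Thus $\tr K_T-1\le\delta$. The rate is $\frac1m\sum_t\log(1+1/\kappa_t)$. Only $O(m\log\frac1\delta)$ rounds have $\kappa_t<1$, and each of these has $\kappa_t\ge\epsilon\delta$.
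\end{IEEEproof}

\noindent\emph{Remark}: By Theorem~\ref{t:ws}, this rate has smaller order than that of any protocol with constant $d$ when $1\ll\log\frac1{mD}\ll\log m$.

\section{Conclusion}

We determined the rate of gossip-based weighted-sum protocols on every network. This settles question (ii) in the conclusion of~\cite{SE}: the $\log\log m$ factor is unnecessary on the complete graph, and the lower bound can be raised to the true order on every graph. Proposition~\ref{p:tv} answers question (iii) affirmatively.

Like the bounds they replace, our lower bounds apply only to weighted-sum protocols with constant $d$ and without Wyner--Ziv coding. Removing these restrictions is open. We also have not determined the exact constant at fixed $mD$, or treated the range $mD>1/4$.

\appendix[Proofs of Lemmas]

\begin{IEEEproof}[Proof of Lemma~\ref{l:f}]
Jensen's inequality gives $f(T)\ge\|A^T-J\|^2=h(2T)$.

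For the upper bound, let $P$ and $P'$ be orthogonal projections of ranks $k$ and $j$. By positivity and Ky Fan's maximum principle,
\[
\ip P{\Phi P'}\le\min\{\ip PA,\ip A{P'}\}\le\sum_{i\le\min\{j,k\}}\lambda_i .
\]
Let $M\succeq0$ have eigenvalues $x_1\ge\dots\ge x_m$, and put $x_{m+1}=0$. Write $M=\sum_j(x_j-x_{j+1})P_j$, where $P_j$ is a projection of rank $j$. It follows that the $k$ largest eigenvalues of $\Phi M$ sum to at most $\sum_{i\le k}\lambda_ix_i$. By induction and summation by parts, the $k$ largest eigenvalues of $\Phi^TI$ sum to at most $\sum_{i\le k}\lambda_i^T$. The case $k=m$ is $f(T)\le h(T)$.

The matrix $H=\Phi^T(I-J)$ is positive semidefinite, with $H\one=0$ and $\tr H=f(T)$. So $f(T+1)=\tr(AH)\le\lambda_2f(T)$. Together with $\lambda_2^{2T}\le f(T)$, this completes~\eqref{e:f}.

The eigenvalues of $\Phi$ are nonnegative, and $\ip{I-J}{\Phi(I-J)}=m-2$. So Jensen's inequality gives
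\[
f(T)\ge(m-1)\Big(1-\frac1{m-1}\Big)^T\ge(m-1)e^{-T/(m-2)} .
\]
Finally, $e^{-z}\le1/(ez)$ gives $\sum_{k\ge2}e^{-m^2N\mu_k}\le1/e$. Hence $h(T)\le e^{-a}$ whenever $a\ge1$ and $T\ge am^2N$. These two bounds prove~\eqref{e:T}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{l:res}]
Let $Y=(1+s-\Lc)^{-1}I$, with diagonal $y$, and write $\Psi Y=\diag(z)$. Then
\begin{equation}\label{e:Y}
(1+s-\Phi)Y=I+\kappa\diag(z),
\end{equation}
so $(\Rc-\Rc_0)I=\kappa\Rc_0\diag(z)$. The map $\Rc-\Rc_0$ is positive. By~\eqref{e:R0}, it therefore suffices to show that
\begin{equation}\label{e:goal}
\kappa\diag(z)\preceq\tfrac18(I+L/s).
\end{equation}
The matrix $P_s=(I+L/s)^{-1}=s\sum_u(1+s)^{-u-1}A^u$ is symmetric and stochastic, with positive entries. Let $\phi$ be any column of $P_s$. Then $\sum_i\phi_i=1$, and $(L+sI)\phi\ge0$ entrywise.

\emph{Step 1: a weighted energy bound.} Put $W_{ik}=(\phi_i+\phi_k)/2$. Since $A\phi\le(1+s)\phi$, we have $\Phi W\le(1+s)W$ entrywise. Let $\alpha,\alpha'$ range over ordered pairs of nodes. Using the kernel~\eqref{e:kernel}, define
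\[
\Wc=\sum_{\alpha,\alpha'}W_\alpha\Phi(\alpha,\alpha')(Y_\alpha-Y_{\alpha'})^2+s\sum_\alpha W_\alpha Y_\alpha^2,
\qquad U=\sum_{i,j}q_{ij}\phi_i(y_i^2+y_j^2).
\]
Because the kernel is symmetric and stochastic,
\[
\sum_\alpha W_\alpha Y_\alpha\big((1+s-\Phi)Y\big)_\alpha
=\tfrac12\Wc+\tfrac12\sum_\alpha Y_\alpha^2\big((1+s-\Phi)W\big)_\alpha\ge\tfrac12\Wc .
\]
By~\eqref{e:Y}, the left side equals $\sum_i\phi_iy_i(1+\kappa z_i)$. Cauchy--Schwarz and $p_i\ge1/m$ now give
\begin{equation}\label{e:W}
\Wc\le2\sqrt{mU}+\kappa U/4 .
\end{equation}

\emph{Step 2: a weighted form of~\eqref{e:hardy2}.} For $a,b>0$ and real $g,g'$,
\begin{equation}\label{e:pt}
(ag'-bg)^2+2(a^4-b^4)\Big(\frac{g'^2}{a^2}-\frac{g^2}{b^2}\Big)\le12(a^2+b^2)(g'-g)^2 .
\end{equation}
The case $a=b$ is clear. By symmetry and scaling we may otherwise take $a=1$ and $b=1-\zeta$ with $0<\zeta<1$. Put $w=g'-g$. The first term is at most $2w^2+2\zeta^2g^2$. Since $b^{-2}\ge1+2\zeta$,
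\[
g'^2-g^2/b^2\le w^2+2gw-2\zeta g^2\le(1+1/\zeta)w^2-\zeta g^2 .
\]
As $\zeta\le1-b^4\le\min\{1,4\zeta\}$, the second term of~\eqref{e:pt} is at most $10w^2-2\zeta^2g^2$. This proves~\eqref{e:pt}.

Let $v_i=\phi_i^{1/4}$, and let $g$ be any vector. Testing $(L+sI)\phi\ge0$ against $(g_i^2/v_i^2)_i$ gives
\[
\frac12\sum_eq_e(v_i^4-v_j^4)\Big(\frac{g_i^2}{v_i^2}-\frac{g_j^2}{v_j^2}\Big)\ge-s\sum_iv_i^2g_i^2 .
\]
Summing~\eqref{e:pt} over the edges with weights $q_e/2$ therefore yields
\[
(v\circ g)^\top L(v\circ g)\le6\sum_eq_e(v_i^2+v_j^2)(g_i-g_j)^2+2s\sum_iv_i^2g_i^2 .
\]
Apply this to the $k$th column of $Y$, multiply by $v_k^2$, and sum over $k$. We have $v_i^2v_k^2\le W_{ik}$, and $\Phi((i,k),(j,k))\ge q_{ij}/4$ for $i\ne j$. So the symmetric matrix $M_{ik}=v_iv_kY_{ik}$ satisfies
\[
\tr(LM^2)+s\|M\|^2\le6\sum_k\sum_eq_e(W_{ik}+W_{jk})(Y_{ik}-Y_{jk})^2+3s\sum_\alpha W_\alpha Y_\alpha^2\le24\Wc .
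\]
By~\eqref{e:hardy2}, $\sum_ip_i\phi_iy_i^2\le C\bar\Gamma\Wc$. The transitions $(i,i)\to(j,j)$ show that $\sum_{i,j}q_{ij}\phi_i(y_i-y_j)^2\le4\Wc$. Using $y_j^2\le2y_i^2+2(y_i-y_j)^2$, we get
\begin{equation}\label{e:U}
U\le C_1\bar\Gamma\Wc
\end{equation}
for an absolute constant $C_1\ge2$.

\emph{Step 3: conclusion.} Take $c_0=1/(24C_1)$. Then~\eqref{e:W} and~\eqref{e:U} give $U\le16C_1^2\bar\Gamma^2m$. By Cauchy--Schwarz, $z_i^2/p_i\le\frac1{16}\sum_jq_{ij}y_j^2$. Hence
\[
\sum_i\phi_iz_i^2/p_i\le C_1^2\bar\Gamma^2m
\]
for every column $\phi$ of $P_s$. These sums are the row sums of the nonnegative matrix $P_s\diag(z_i^2/p_i)$, so its spectral radius obeys the same bound. That matrix is similar to $P_s^{1/2}\diag(z_i^2/p_i)P_s^{1/2}$, and so
\[
\diag(z_i^2/p_i)\preceq C_1^2\bar\Gamma^2m\,(I+L/s).
\]
Since $s\le2/m$, inequality~\eqref{e:NG} gives $\diag(p)\preceq\frac8m(I+L/s)$. For every vector $x$, therefore,
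\[
\sum_iz_ix_i^2\le\Big(\sum_i\frac{z_i^2}{p_i}x_i^2\Big)^{1/2}\Big(\sum_ip_ix_i^2\Big)^{1/2}
\le3C_1\bar\Gamma\,x^\top(I+L/s)x .
\]
As $3C_1\kappa\bar\Gamma\le1/8$, this proves~\eqref{e:goal}.
\end{IEEEproof}

\end{document}
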